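\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Bs}{\mathrm{Bs}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\begin{document}
\begin{center}
{\Large \bf A bound on the number of subvarieties of a given degree
through a general point of a polarized variety}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $L$ be an ample line bundle on an irreducible complex projective
variety $X$ of dimension $n$. We prove that the number of components of
the space of $p$-dimensional subvarieties of $L$-degree $d$ through a
point $x$ has an explicit bound depending only on $n$, $p$ and $d$, for
all smooth points $x$ off a subset of codimension $\geq 2$. Hwang proved
this for curves and very ample $L$. In place of a projective embedding,
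we use equations of bounded degree for the jets of the subvarieties at
$x$.
\end{abstract}

\section{Introduction}

Landsberg [L] showed that if finitely many lines pass through a general
point of an $n$-fold, then there are at most $n!$ of them. Our starting
point is Hwang's uniform bound for curves of any degree.

\medskip
{\bf Theorem 1 ([Hw, Theorems 2 and 3])} {\it Let $L$ be a very ample
line bundle on an irreducible projective variety $X$ of dimension $n$.
The space of curves of degree $d$ through a general point has at most
$$\binom{(2n+2)((2nd)^n-1)}{2n+1}^{(2n+2)(4d^2-4d+2)}$$
components. Some bound in terms of $n$ and $d$ holds at all smooth points
off a subset of codimension $\geq 2$.}

\medskip
The proof adapts an argument of Ein, K\"uchle and Lazarsfeld [EKL], whose
own theorem holds for every ample line bundle. But it ends by counting
the components of a Chow variety inside a projective space, and this step
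needs the embedding. Three questions suggest themselves.

\medskip
{\bf Question 1} Is there a bound in terms of $n$ and $d$ when $L$ is
merely ample?

\smallskip
{\bf Question 2} Is there such a bound for subvarieties of any dimension?

\smallskip
{\bf Question 3} Do these bounds persist in codimension one?

\medskip
One cannot answer Question 1 by applying Theorem 1 to a fixed multiple of
$L$, even if the volume is bounded and the curves connect $X$.

\medskip
{\bf Example 1} Let $X=\Gamma^n$ for a smooth curve $\Gamma$, and let $L$
be the sum of the pull-backs of a point. Then $L^n=n!$, and any two
points are joined by a chain of curves of degree one. Yet $h^0(X,kL)=1$
for all positive $k$ below the gonality of $\Gamma$. Adjoint bundles do
not help, since $K_X$ has degree $2g(\Gamma)-2$ on these curves.

\medskip
We answer all three questions affirmatively. Write $\Sub_{p,d}(X,x)$ for
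the space of irreducible $p$-dimensional subvarieties $W\subset X$ with
$x\in W$ and $L^p\cdot W=d$.

\medskip
{\bf Theorem 2} {\it For integers $1\leq p<n$ and $d\geq 1$, put
$$r=480\,n^2(n+1)^{5p}d^4,\qquad N_{n,p,d}=r^{(p+2)nr^p}.$$
Let $L$ be an ample line bundle on an irreducible projective variety $X$
of dimension $n$. For general $x\in X$, the space $\Sub_{p,d}(X,x)$ has
at most $N_{n,p,d}$ components.}

\medskip
In particular, $X$ has at most $N_{n,p,d}$ maximal irreducible covering
families of such subvarieties, whatever its Picard number, its volume or
its singularities. We also show that for very general $x$ the components
are birational to affine varieties whose degrees add up to at most
$N_{n,p,d}$ (Proposition 9). For curves we obtain a smaller bound.

\medskip
{\bf Theorem 3} {\it For $X$, $L$ and $x$ as in Theorem 2, the space
$\Sub_{1,d}(X,x)$ has at most $r_1^{\,n(n+3)r_1}$ components, where
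$r_1=300\,n^2(n+1)^3d^2$.}

\medskip
For fixed $n$ the logarithm of this number grows like $d^2\log d$, just
as in Theorem 1. We do not claim that our constants are optimal; where
Theorem 1 applies, its constant is the smaller one. The answer to
Question 3 is as follows.

\medskip
{\bf Theorem 4} {\it In the situation of Theorem 2, the space
$\Sub_{p,d}(X,x)$ has at most $(N_{n,p,d})^{2nr^p}$ components for every
smooth point $x$ off a closed subset of codimension $\geq 2$.}

\medskip
By [Hw, Examples 1 and 2], both the singular points and a subset of
codimension two must be excluded. Nor can ampleness be weakened to
nefness and bigness.

\medskip
{\bf Example 2} Let $X$ be the blow-up of the plane at $s$ distinct
points and $L$ the pull-back of $\cO(1)$. For general $x$, the proper
transforms of the lines joining $x$ to these points have degree one and
lie in $s$ different numerical classes.

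\medskip
Here is the plan of the proofs. In Section 2 we show that the degree of a
subvariety through a very general point can be read off from the number
of conditions which a thickening of it imposes on $|kL|$, for a thickness
that is a fixed fraction of $k$. The same number can be formed for a jet
of a submanifold at $x$. In Section 3 we find equations of bounded degree
which hold for the jets of our subvarieties and which force this number
to be small. In Section 4 we recover each component of $\Sub_{p,d}(X,x)$
from a component of the solution set, so that B\'ezout's theorem gives
Theorem 2. Section 5 treats curves with shorter jets. In Section 6 we
bound the degrees of the families and specialize to a divisor.

Several of the ingredients are known. Proposition 2 is a form of the
differentiation lemma of [EKL], as used by Nakamaye [N]. The initial
terms in Proposition 3 are those of the theory of Okounkov bodies [LM].
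The last step of Proposition 5 is the argument of Skoda, Waldschmidt and
Esnault--Viehweg (see [La, 10.1]). The idea of studying cycles through a
point by their jets goes back to Campana [C] and Fujiki [F].

\bigskip
{\bf Notation and Conventions}

\medskip
1. The ground field is $\C$. We fix $X,L,n,p,d$ as in Theorem 2 and put
$q=n-p$. Degrees of subvarieties of $X$ are taken with respect to $L$.
We write $\#Y$ for the number of irreducible components of $Y$.

2. Chow varieties are formed with a very ample multiple of $L$. In the
Chow variety of $p$-cycles of degree $d$, the irreducible reduced cycles
form an open subset $\Sub_{p,d}(X)$. The function
$x\mapsto\#\Sub_{p,d}(X,x)$ is constructible [G, 9.7.9].

3. Let an irreducible variety be defined over a countable algebraically
closed field $F\subset\C$. A point of it is {\it $F$-generic} if it lies
in no proper closed subset defined over $F$. Such points are all
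conjugate under $\mathrm{Aut}(\C/F)$, and they are dense in the classical
topology.

4. We fix such a field $F$ over which $X$, $L$ and the Chow varieties are
defined. A {\it generic point} of $X$ is an $F$-generic one. By
constructibility, it suffices to prove Theorems 2 and 3 at a generic
point. An irreducible subvariety is {\it mobile} if it contains a generic
point of $X$; such points are then dense in it. We trivialize $L$ over
$F$ on an affine open set, and regard sections as functions.

5. We write $f(k)\lesssim g(k)$ if $\limsup f(k)/g(k)\leq 1$ as
$k\to\infty$ through the multiples of a suitable integer. In particular,
all exponents that occur may be assumed integral.

\section{Thickenings of mobile subvarieties}

Put $H=(n+1)L$ and $R_k=H^0(X,kH)$.

\medskip
{\bf Proposition 1} {\it Let $y$ be a generic point of $X$.

(i) $H\cdot C\geq\mult_yC$ for every curve $C$ through $y$.

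(ii) $R_k\to\cO_y/\mathfrak m_y^{k+1}$ is surjective for $k\gg0$.

(iii) Let $W$ be irreducible of dimension $p$ and degree $d$, and smooth
at $y$. If $s\in R_k$ and $s|_W\neq0$, then $s|_W$ has order at most
$(n+1)^pdk$ at $y$.}

\medskip
{\it Proof}. By [EKL, Theorem 1], the Seshadri constant of $L$ is at
least $1/n$ at very general points, hence at all generic points by
conjugation. So the Seshadri constant of $H$ at $y$ exceeds $1$. This
gives (i), and it gives (ii) by [La, Theorem 5.1.17]. On the blow-up of
$W$ at $y$, with exceptional divisor $E$, the class $H-E$ is nef. If
$s|_W$ has order $m$, then $(H-E)^{p-1}\cdot(kH-mE)\geq0$, which is
(iii). $\Box$

\medskip
Let $I$ be an ideal in the local ring of $X$ along a mobile subvariety,
possibly a point. Let $R_k(I)$ be the space of sections lying in $I$, and
let $h_I(k,j)$ be the codimension of $R_k(I^j)$ in $R_k$. For mobile $Z$,
let $I_Z$ be the maximal ideal of $\cO_{X,Z}$ and put $h_Z=h_{I_Z}$.

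\medskip
{\bf Proposition 2} {\it If all sections in $R_k(I^m)$ vanish on a mobile
subvariety $Z$, then $R_k(I^{m+j})\subset R_k(I_Z^j)$ for all $j\geq1$.}

\medskip
{\it Proof}. A derivation $\partial$ of $\C$ over $F$ acts, through the
coefficients, on $R_k$ and on the local rings of $X$. By the Leibniz rule
it maps $R_k(I^i)$ into $R_k(I^{i-1})$.

Let $z_1,\dots,z_n$ be a transcendence basis of $F(X)$ over $F$, and let
$y\in Z$ be a generic point of $X$. The functions $z_i-z_i(y)$ are local
coordinates at $y$. The numbers $z_i(y)$ are algebraically independent
over $F$, so the constants $\partial(z_i-z_i(y))=-\partial(z_i(y))$ can
be prescribed freely. Thus every directional derivative of leading forms
at $y$ is induced by some $\partial$. If $s\in R_k(I^{m+j})$ had
multiplicity $i<j$ at $y$, then $i$ suitable derivations would turn it
into an element of $R_k(I^m)$ not vanishing at $y$. $\Box$

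\medskip
{\bf Definition 1} Put
$$c=(n+1)^{2p},\qquad \sigma=\frac1{6ncd},\qquad
\langle k,j\rangle=\frac{(n+1)^pk^pj^q}{p!\,q!}.$$
Since $\binom np\leq(n+1)^p$, we have
\begin{equation}\label{c}
k^pj^q/n!\geq\langle k,j\rangle/c .
\end{equation}

{\bf Proposition 3} {\it Let $Z$ be mobile and let $\lambda>0$ be
rational.

(i) If $\dim Z=p$, then
$h_Z(k,\lambda k)\lesssim\deg Z\cdot\langle k,\lambda k\rangle$.

(ii) If $\dim Z>p$ and $\lambda\leq1$, then
$h_Z(k,\lambda k)\gtrsim(c\lambda)^{-1}\langle k,\lambda k\rangle$.

(iii) If $\dim Z=p$ and $\lambda<\sigma$, then
$$h_Z(k,\lambda k)\gtrsim
\min\{2d,\ (1-\lambda/\sigma)^p\deg Z\}\,\langle k,\lambda k\rangle.$$}

{\it Proof}. For $Z=X$, use Proposition 1 (ii) and (\ref{c}). Otherwise
let $q'\geq1$ be the codimension of $Z$. Take local equations
$w_1,\dots,w_{q'}$ of $Z$ at a generic point $y$ of $X$ where $Z$ is
smooth. As in the last proof, there are derivations $\partial_i$ with
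$(\partial_iw_j)(y)=\delta_{ij}$. After an $\cO_y$-linear change of the
$w_j$ we have $\partial_iw_j\equiv\delta_{ij}$ modulo $I_Z$. Then
$\partial_i$ induces $\partial/\partial w_i$ on the associated graded
ring $\C(Z)[w]$ of $\cO_{X,Z}$.

Order the monomials $w^\beta$ by degree and then lexicographically. The
initial term of a non-zero section is the smallest term of its leading
form in $\C(Z)[w]$. Let $A_k(\beta)\subset\C(Z)$ be the vector space
consisting of $0$ and all $f$ such that $fw^\beta$ is the initial term of
an element of $R_k$. Then
$$h_Z(k,j)=\sum_{|\beta|<j}\dim A_k(\beta),\qquad
A_k(\beta)A_l(\beta')\subset A_{k+l}(\beta+\beta').$$
Applying the $\partial_i$ shows that
\begin{equation}\label{mono}
A_k(\beta)\subset A_k(\beta')\quad
\mbox{if $\beta'_i\leq\beta_i$ for all $i$.}
\end{equation}
If $\dim Z=p$, then $A_k(0)=R_k|_Z$ has dimension asymptotic to
$(n+1)^p\deg Z\cdot k^p/p!$. Together with (\ref{mono}) this gives (i).

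For $\xi\in\mathbf R_{\geq0}^{q'}$ put
$a(\xi)=\dim A_k(\lfloor\xi\rfloor)$. This function is non-increasing in
each variable. We have
\begin{equation}\label{int}
h_Z(k,\lambda k)\geq\int_{|\xi|<\lambda k}a,\qquad
\int_{|\xi|<k}a\ \geq h_Z(k,k-n)\gtrsim\frac{k^n}{n!},
\end{equation}
the last step by Proposition 1 (ii). The substitution
$\xi\mapsto\lambda\xi$ now gives
$h_Z(k,\lambda k)\gtrsim\lambda^{q'}k^n/n!$ for $\lambda\leq 1$. With
$q'\leq q-1$ and (\ref{c}), this is (ii).

For (iii), let $\epsilon_1,\dots,\epsilon_q$ be the unit vectors. Suppose
first that for some $k_1$ with $\sigma k_1$ a positive integer, all the
spaces $A_{k_1}(\sigma k_1\epsilon_i)$ are non-zero. For
$|\beta|<\lambda k$ put
$$k'=k_1\sum_i\lceil\beta_i/(\sigma k_1)\rceil
\leq\lambda k/\sigma+qk_1.$$
Taking products and using (\ref{mono}), we get $A_{k'}(\beta)\neq0$.
Hence $\dim A_k(\beta)\geq\dim A_{k-k'}(0)$. Summing over $\beta$ gives
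$h_Z(k,\lambda k)\gtrsim(1-\lambda/\sigma)^p\deg Z\cdot
\langle k,\lambda k\rangle$.

In the remaining case, for each $k$ with $\sigma k$ integral there is an
$i$ such that $a(\xi)=0$ whenever $\xi_i\geq\sigma k$. Multiply $\xi_i$
by $\lambda/(n\sigma)$ and the other coordinates by $\lambda(1-1/n)$.
These factors are at most $1$, and the region
$\{|\xi|<k,\ \xi_i<\sigma k\}$ is mapped into $\{|\xi|<\lambda k\}$. So
(\ref{int}) and (\ref{c}) give
$$h_Z(k,\lambda k)\gtrsim\frac{\lambda^q}{n\sigma}
\Big(1-\frac1n\Big)^{q-1}\frac{k^n}{n!}
\geq\frac{\langle k,\lambda k\rangle}{3n\sigma c}
=2d\,\langle k,\lambda k\rangle.\quad\Box$$

\section{Equations of bounded degree for the jets}

From now on $x$ is a generic point of $X$, and $K$ is the algebraic
closure of $F(x)$ in $\C$. The components $T$ of $\Sub_{p,d}(X,x)$ are
defined over $K$. A {\it generic member} is a subvariety $W$ whose Chow
point $[W]$ is $K$-generic in some $T$. It belongs to no other component.
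Let $F_W$ be the algebraic closure of $F([W])$.

\medskip
{\bf Proposition 4} {\it Let $W$ be a generic member.

(i) The point $x$ is $F_W$-generic in $W$. In particular $W$ is smooth at
$x$.

(ii) Let $Z\neq W$ be an irreducible $p$-dimensional subvariety through
$x$. For all sufficiently divisible $k$, some section in
$R_k(I_W^{\sigma k})$ does not vanish identically on $Z$.}

\medskip
{\it Proof}. Let $B$ be a component of $\Sub_{p,d}(X)$ containing $T$.
The incidence variety $U_B\subset B\times X$ is irreducible of dimension
$\dim B+p$, and $T$ is a component of its fiber over $x$. So $F(x,[W])$
has transcendence degree $n+\dim T\geq\dim B+p$ over $F$. That of $F_W$
is at most $\dim B$, which proves (i).

If (ii) fails, then by taking powers we see that $Z$ lies in the common
zero locus of all the $R_k(I_W^{\sigma k})$. Let $Y\supset Z$ be a
component of this locus. It is defined over $F_W$ and contains $x$, so it
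contains $W$ by (i). Hence $\dim Y>p$. Propositions 2 and 3 give
$$6d\,\langle k,n\sigma k\rangle\lesssim h_Y(k,n\sigma k)
\leq h_W(k,(n+1)\sigma k)
\lesssim d\,(1+1/n)^q\langle k,n\sigma k\rangle,$$
which is absurd because $(1+1/n)^q<3$. $\Box$

\medskip
Let $z_1,\dots,z_n$ be a transcendence basis of $F(X)$. Put
$t_i=z_i-z_i(x)$, $t=(t_1,\dots,t_p)$ and $t'=(t_{p+1},\dots,t_n)$. The
generic members fall into finitely many conjugacy classes over $K$. So
after a general $F$-linear change of the $z_i$, each of them is, near
$x$, the graph of a power series expressing $t'$ in terms of $t$.

\medskip
{\bf Definition 2} For an integer $r\geq2$, let $J_r$ be the affine space
of $q$-tuples $\gamma$ of polynomials in $t$ of degree $<r$ without
constant term. Its dimension is less than $M:=nr^p$. For $\gamma\in J_r$
put
$$w=t'-\gamma(t),\qquad I_\gamma=(w)+(t)^r\subset\cO_x,\qquad
h_\gamma=h_{I_\gamma}.$$
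Let $\gamma_W\in J_r$ be the truncated power series of a generic member
$W$, and let $\Sigma$ be the set of all $\gamma_W$. Let
$\Sigma_D\subset J_r$ be the zero set of the polynomials of degree
$\leq D$ that vanish on $\Sigma$.

\medskip
The monomials $t^\alpha w^\beta$ with $|\alpha|+r|\beta|<rm$ form a basis
of $\cO_x/I_\gamma^m$. Since $W$ is smooth at $x$, we have
$R_k(I_W^m)\subset R_k(I_{\gamma_W}^m)$, so $h_{\gamma_W}\leq h_W$.

The set $\Sigma_D$ is stable under conjugation over $K$, so its
components $V$ are defined over $K$. They satisfy
\begin{equation}\label{bez}
\sum_V\deg V\leq D^M.
\end{equation}
Indeed, start with $J_r$ and repeatedly cut any component not contained
in $\Sigma_D$ by one of the equations. By B\'ezout's theorem the sum of
the numbers $D^{\dim V}\deg V$ never increases.

\medskip
{\bf Proposition 5} {\it Let $\gamma\in J_r$, let $k,m,i$ be positive
integers, and let $0<\eta<1$. Suppose that $\rho=h_\gamma(k,m)$ is
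positive and that $h_{\gamma_0}(k,m+i)\leq(1-\eta)\rho$ for all
$\gamma_0\in\Sigma$. Then $\gamma\notin\Sigma_D$ for
$D\geq Mrm/(i\eta)$.}

\medskip
{\it Proof}. For $s\in R_k$ and a variable point $\gamma'\in J_r$, expand
$$s(t,\gamma'(t)+w)=\sum c_{\alpha\beta}(s;\gamma')\,t^\alpha w^\beta.$$
We use only the coefficients with $|\alpha|+r|\beta|<rm$. They are
polynomials in $\gamma'$ of degree at most $|\alpha|<rm$, and they form
the matrix of $R_k\to\cO_x/I_{\gamma'}^m$. Choose a $\rho\times\rho$
minor $G$ with $G(\gamma)\neq0$. Then $\deg G\leq rm\rho$.

Let $\gamma_0\in\Sigma$ and $s\in R_k(I_{\gamma_0}^{m+i})$. The expansion
of $s$ at $\gamma'$ comes from that at $\gamma_0$ by substituting
$w+(\gamma'-\gamma_0)$ for $w$. Each factor taken from
$\gamma'-\gamma_0$ lowers $|\alpha|+r|\beta|$ by at most $r$. So the
coefficients in our range vanish to order at least $i$ at $\gamma_0$. The
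$\rho$ sections used in $G$ span a space which meets
$R_k(I_{\gamma_0}^{m+i})$ in dimension at least $\eta\rho$. After a
change of basis of that space we see that
$\mult_{\gamma_0}G\geq i\eta\rho$.

Compactify $J_r$ to a projective space of dimension $M'<M$. Let
$\mathcal J$ be the multiplier ideal of
$\Delta=\frac{M'}{i\eta\rho}\operatorname{div}G$. It is trivial at
$\gamma$. It is non-trivial at each point of $\Sigma$, where $\Delta$ has
multiplicity $\geq M'$ [La, Proposition 9.3.2]. By Nadel vanishing
[La, Theorem 9.4.8], $\mathcal J(b)$ has no higher cohomology when
$b+M'+1>\deg\Delta$. Hence $\mathcal J(\lfloor\deg\Delta\rfloor)$ is
$0$-regular, and so globally generated. Thus some polynomial of degree at
most $\deg\Delta\leq Mrm/(i\eta)$ vanishes on $\Sigma$ but not at
$\gamma$. $\Box$

\medskip
In the rest of this section we assume $D\geq400\,nd^2rM$.

\medskip
{\bf Proposition 6} {\it For $\gamma\in\Sigma_D$ and rational
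$\lambda>0$,
$$h_\gamma(k,\lambda k)\lesssim(d+\tfrac15)\,\langle k,\lambda k\rangle.$$}

{\it Proof}. Put $\theta=1/(5d)$, $m=\lambda k$ and $i=\theta m/(4n)$.
Note that $(1+\theta/(4n))^q<1+\theta/2$. Apply Proposition 3 (i) to the
finitely many conjugacy classes of generic members. For large divisible
$k$ and all $\gamma_0\in\Sigma$ we get
$$h_{\gamma_0}(k,m+i)\leq(1+\theta/2)\,d\,\langle k,m\rangle.$$
If $h_\gamma(k,m)\geq(1+\theta)d\langle k,m\rangle$ for such a $k$, then
Proposition 5 applies with $\eta=\theta/4$ and gives
$\gamma\notin\Sigma_D$. $\Box$

\medskip
Next we attach subvarieties to the points of $\Sigma_D$. For an
$\mathfrak m_x$-primary ideal $\mathfrak a$ and an irreducible curve $C$,
let $\ord_C\mathfrak a$ be the length of the subscheme which
$\mathfrak a$ defines on the normalization of $C$. We extend this
additively to $1$-cycles.

\medskip
{\bf Lemma 1} {\it Let $k<k'$ be positive integers. If
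$\ord_C\mathfrak a\leq kH\cdot C$ for all curves $C$ through $x$, then
$R_{k'l}\to\cO_x/\mathfrak a^l$ is surjective for $l\gg0$.}

\medskip
{\it Proof}. On the blow-up of $\mathfrak a$, with exceptional divisor
$E$, the class $kH-E$ is nef. Since $k''H-E$ is ample for large $k''$, so
is $k'H-E$. For $l\gg0$ the group
$H^1(X,\cO(k'lH)\otimes\mathfrak a^l)$ can be computed on the blow-up
[La, Lemma 5.4.24], and it vanishes by Serre's theorem. $\Box$

\medskip
{\bf Definition 3} For rational $\tau>0$, let $\Bs_\tau(\gamma)$ be the
common zero locus of all the spaces $R_k(I_\gamma^{\tau k})$ with
$\tau k$ a positive integer. It is the zero locus of any one of them with
$k$ sufficiently divisible.

\medskip
{\bf Proposition 7} {\it Let $\gamma\in\Sigma_D$ and $r\tau\geq2cd$. Then
$\Bs_\tau(\gamma)$ has a component of dimension $\geq p$ through $x$. If
all such components have dimension $p$ and are smooth at $x$, then there
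is one of them, $Z$, such that $f|_Z$ has order $>1/\tau$ at $x$ for all
$f\in I_\gamma$.}

\medskip
{\it Proof}. Suppose one of the assertions fails. Then each component $Z$
through $x$ either has dimension $<p$, or has dimension $p$, is smooth at
$x$, and admits $f_Z\in I_\gamma$ whose restriction has order
$\leq1/\tau$.

Fix a large divisible $k$ and put $a=\tau k$. Take general linear forms
$\ell_1,\dots,\ell_{p-1}$ on $T_xX$. By Proposition 1 (ii) there are
$u_i\in R_k$ with leading form $\ell_i^k$ at $x$. Put
$$\mathfrak a=I_\gamma^a+(u_1,\dots,u_{p-1}).$$
We claim that $\ord_C\mathfrak a\leq kH\cdot C$ for each curve $C$
through $x$. This is clear if some section in $R_k(\mathfrak a)$ is
non-zero on $C$. Otherwise $C$ lies in a component $Z$ as above, and all
$\ell_i$ vanish on the tangent cone of $C$. As the $\ell_i$ are general,
$\dim Z=p$ and this cone is supported on a general line of $T_xZ$. So
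$f_Z$ has order at most $\mult_xC/\tau$ on $C$, and
$\ord_C\mathfrak a\leq k\mult_xC\leq kH\cdot C$. This proves the claim.

Now we estimate the colength of $\mathfrak a^l$. After a linear change of
$t$ we may assume $\ell_i\equiv t_i$ modulo $w$. Give each $t_i$ weight
$1$ and each $w_i$ weight $r$. The part of lowest weight of $u_i$ is
$t_i^k$. Hence each element of $\widehat\cO_x$ is uniquely a series in
the products
$$u^\mu t^\alpha w^\beta\qquad(\alpha_1,\dots,\alpha_{p-1}<k),$$
and the elements of $I_\gamma^m$ involve only products with
$k|\mu|+|\alpha|+r|\beta|\geq rm$. Since $ra\geq k$, the elements of
$\mathfrak a^l=\sum_i(u)^iI_\gamma^{a(l-i)}$ involve only products with
$ra|\mu|+|\alpha|+r|\beta|\geq ral$. Counting the other products gives,
as $l\to\infty$,
$$\dim\cO_x/\mathfrak a^l\gtrsim
\frac{k^{p-1}(ral)^n}{n!\,(ra)^{p-1}r^q}
=r\tau^{q+1}\frac{(kl)^n}{n!}.$$
Put $k'=(k+1)l$. Then $I_\gamma^{\tau k'}\subset\mathfrak a^l$, so Lemma
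1 and (\ref{c}) yield
$$h_\gamma(k',\tau k')\gtrsim
2d\Big(\frac k{k+1}\Big)^n\langle k',\tau k'\rangle.$$
Since $k$ is large, this contradicts Proposition 6. $\Box$

\section{Proof of Theorem 2}

{\bf Definition 4} In this section and in Section 6, put
$$\kappa=\frac1{8nd},\quad\lambda=\kappa\sigma,\quad
\tau=\frac{\lambda}{5(n+1)^pd},\quad r=\frac{2cd}{\tau},\quad
D=r^{p+2}.$$
Then $r$ is the integer of Theorem 2, $D\geq400\,nd^2rM$, and
$N:=D^M$ equals $N_{n,p,d}$.

\medskip
{\bf Lemma 2} {\it Let $W$ be a generic member of $T$. For any $r$ and
$D$, let $V$ be a component of $\Sigma_D$ containing $\gamma_W$, and let
$\gamma$ be $K$-generic in $V$. Let $Z$ be an irreducible $p$-dimensional
subvariety through $x$. Then some sequence $(\gamma_\nu,Z_\nu)$ of
conjugates of $(\gamma,Z)$ over $K$ converges to $(\gamma_W,Z_0)$, where
$Z_0$ is an effective cycle through $x$ of the same degree as $Z$. If
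$Z_0=W$, then $Z$ is a generic member of $T$.}

\medskip
{\it Proof}. Consider the smallest closed set defined over $K$ which
contains $(\gamma,[Z])$. It is irreducible, and it maps onto $V$ because
the Chow variety is projective. So it contains a point
$(\gamma_W,[Z_0])$, and this point is a limit of $K$-generic ones. If
$Z_0=W$, the closure of $[Z]$ over $K$ in $\Sub_{p,d}(X,x)$ is
irreducible and contains $[W]$. It therefore equals $T$. $\Box$

\medskip
The main step is the following.

\medskip
{\bf Proposition 8} {\it Let $T,W,V,\gamma$ be as in Lemma 2, with the
constants of Definition 4. Every component $Z$ of $\Bs_\tau(\gamma)$
through $x$ of dimension $\geq p$ is a generic member of $T$.}

\medskip
{\it Proof}. Put $m=(\lambda+\tau)k$. By Proposition 6,
\begin{equation}\label{small}
h_\gamma(k,m)\lesssim d'\,\langle k,\lambda k\rangle,
\end{equation}
where
$$d'=(d+\tfrac15)(1+\tau/\lambda)^q\leq d\exp(\tfrac2{5d})<d+\tfrac12.$$
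On the other hand, the choice of $\kappa$ gives
\begin{equation}\label{large}
(d+1)(1-2\kappa)^p\geq d+\tfrac12 .
\end{equation}
By Proposition 2, $R_k(I_\gamma^m)\subset R_k(I_Z^{\lambda k})$. So
$h_Z(k,\lambda k)$ also satisfies the bound (\ref{small}). Proposition 3
(ii) then excludes $\dim Z>p$. Proposition 3 (iii) and (\ref{large})
exclude $\deg Z\geq d+1$. Thus $\dim Z=p$ and $\deg Z\leq d$.

Take $(\gamma_\nu,Z_\nu)\to(\gamma_W,Z_0)$ as in Lemma 2, and let $Z'$ be
a component of $Z_0$ through $x$. It is enough to show $Z'=W$. For then
$Z_0=W$, because $\deg Z_0\leq d$ and $L$ is ample.

For fixed $k$, a subsequence of the spaces $R_k(I_{\gamma_\nu}^m)$
converges to a subspace $\Lambda_k\subset R_k$ of codimension
$h_\gamma(k,m)$. Each point of $Z'$ is a limit of points of the $Z_\nu$,
and multiplicity is upper semicontinuous on the smooth locus of $X$.
Hence $\Lambda_k\subset R_k(I_{Z'}^{\lambda k})$. By continuity we also
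have $\Lambda_k\subset R_k(I_{\gamma_W}^m)$. A section in
$R_k(I_{\gamma_W}^{\tau k})$ has order at least $r\tau k=2cdk$ on $W$ at
$x$, so it vanishes on $W$ by Proposition 1 (iii). Proposition 2 now
gives $\Lambda_k\subset R_k(I_W^{\lambda k})$.

Suppose $Z'\neq W$. By Proposition 4 (ii) there is
$s_0\in R_{\kappa k}(I_W^{\lambda k})$ which is a unit in $\cO_{X,Z'}$.
Multiplication by $s_0$ embeds
$R_{(1-\kappa)k}/R_{(1-\kappa)k}(I_{Z'}^{\lambda k})$ in the quotient of
$R_k(I_W^{\lambda k})$ by its intersection with
$R_k(I_{Z'}^{\lambda k})$. This intersection contains $\Lambda_k$.
Therefore
\begin{align*}
h_\gamma(k,m)&\geq h_W(k,\lambda k)+h_{Z'}((1-\kappa)k,\lambda k)\\
&\gtrsim\big(d(1-\kappa)^p+(1-2\kappa)^p\big)\langle k,\lambda k\rangle .
\end{align*}
Here we applied Proposition 3 (iii) to $W$, and to $Z'$ with
$\lambda/(1-\kappa)$ in place of $\lambda$, using $\deg Z'\geq1$. In view
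of (\ref{large}), this contradicts (\ref{small}). $\Box$

\medskip
{\it Proof of Theorem 2}. Fix a $K$-generic point in each component of
$\Sigma_D$. To each $T$ assign a component $V$ as in Lemma 2, and let
$\gamma$ be its chosen point. By Propositions 7 and 8, $\Bs_\tau(\gamma)$
has components of dimension $p$ through $x$, and all of them are generic
members of $T$. So $V$ determines $T$, and
$\#\Sub_{p,d}(X,x)\leq\#\Sigma_D\leq N$ by (\ref{bez}). $\Box$

\medskip
The proof gives more. Let $e$ be the integer $1/\tau$. Let
$V_T\subset J_{e+1}$ be the closure of the set of Taylor polynomials of
degree $\leq e$ of the generic members of $T$.

\medskip
{\bf Proposition 9} {\it We have $\sum_T\deg V_T\leq N$. A generic member
is determined by its Taylor coefficients of degree $<e$. In particular
$T$ is birational to $V_T$, and $\dim T<M$.}

\medskip
{\it Proof}. Take $V$ and $\gamma$ as above. By Propositions 7 and 8,
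$\gamma$ agrees up to degree $e$ with the power series of a generic
member of $T$. So $V_T$ is the closure of a linear projection of $V$, and
(\ref{bez}) gives the first claim.

Suppose two generic members $W\neq Z$ agree in degrees $<e$. Then the
section in Proposition 4 (ii) has order at least
$\sigma ke=40n(n+1)^pd^2k$ on $Z$ at $x$, contrary to Proposition 1
(iii). $\Box$

\section{Proof of Theorem 3}

In this section $p=1$, and we use the constants
$$r=300\,n^2(n+1)^3d^2,\quad D=r^{n+3},\quad b=(n+1)d,\quad
\tau=\Big(1+\frac1{4d}\Big)\frac br.$$
Then $M=nr$, $\tau\leq\sigma/(40n)$, and $D$ is large enough for
Proposition 6.

\medskip
{\bf Lemma 3} {\it For each $\gamma\in\Sigma_D$ there is an irreducible
curve $Z$ through $x$ with $H\cdot Z<\tau\ord_ZI_\gamma$.}

\medskip
{\it Proof}. Suppose not. Put $m=(1+\frac1{8d})bk/r$, so that $m/k<\tau$.
Lemma 1, applied to a power of $I_\gamma$, shows that
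$R_k\to\cO_x/I_\gamma^m$ is surjective for large divisible $k$. Thus
$h_\gamma(k,m)\sim rm^n/n!$.

Put $j=m-bk/r=m/(8d+1)$. Let $W$ be a generic member, and let $m'\geq m$
be proportional to $k$. First impose multiplicity $j$ along $W$. Then
count the remaining monomials in coordinates in which $W=\{w=0\}$. This
gives
$$h_{\gamma_W}(k,m')\leq h_W(k,j)+\sum_{j\leq|\beta|<m'}r(m'-|\beta|).$$
By Proposition 3 (i), $h_W(k,j)\lesssim\sum_{|\beta|<j}bk$. Moreover
$bk\leq r(m'-|\beta|)-r(j-|\beta|)$. Hence
$$h_{\gamma_W}(k,m')\lesssim r\,(m'^{\,n}-j^n)/n!.$$
Take $\delta=(9d)^{-n}$, $i=\delta m/(4n)$ and $m'=m+i$. Then
$j^n\geq\delta m^n$ and $m'^{\,n}<(1+\delta/2)m^n$. So Proposition 5
applies for large $k$, with $\eta=\delta/2$. Since
$Mrm/(i\eta)=8n^2r^2(81d^2)^n\leq D$, we get $\gamma\notin\Sigma_D$.
$\Box$

\medskip
{\it Proof of Theorem 3}. For each component $V$ of $\Sigma_D$, fix a
$K$-generic point $\gamma$ and a curve $Z$ as in Lemma 3. Let $W$ be a
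generic member of $T$ with $\gamma_W\in V$. We show that $Z$ is a generic
member of $T$. Then $V$ determines $T$, and (\ref{bez}) gives the bound.

The curve $Z$ lies in $\Bs_\tau(\gamma)$. Put
$\lambda=10n\tau\leq\sigma/4$. Proposition 2 gives
$h_Z(k,\lambda k)\leq h_\gamma(k,(\lambda+\tau)k)$. By Propositions 3
(iii) and 6,
$$\min\{2d,\tfrac34\deg Z\}\leq(d+\tfrac15)\exp(\tfrac1{10})<\tfrac32d.$$
So $\deg Z<2d$. The cycle of Lemma 2 therefore has the form
$Z_0=aW+Z''$, where $a\in\{0,1\}$ and $W$ is not a component of $Z''$.

We have $\ord_ZI_\gamma\leq\ord_{Z_0}I_{\gamma_W}$. Indeed, the right
side is the local intersection number at $x$ of $Z_0$ with a general
linear combination of $t^r,w_1,\dots,w_q$. This hypersurface varies
continuously with the jet, and local intersection numbers are upper
semicontinuous.

Now $\ord_WI_{\gamma_W}=r$. Proposition 4 (ii), applied to the components
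of $Z''$ through $x$, gives
$\ord_{Z''}I_{\gamma_W}\leq H\cdot Z''/\sigma$. Therefore
$$ab+H\cdot Z''=H\cdot Z<\tau\Big(ar+\frac{H\cdot Z''}{\sigma}\Big)
\leq ab+\frac{a(n+1)}4+\frac{H\cdot Z''}2 .$$
This says $\deg Z''<a/2$. So $a=1$ and $Z''=0$, and Lemma 2 completes the
proof. $\Box$

\section{Proof of Theorem 4}

We return to the constants of Definition 4. For an irreducible closed
subset $S\subset\Sub_{p,d}(X)$, let $P(S)\subset X^M$ be the closure of
the union of the powers $W^M$ with $[W]\in S$. Degrees in $X^M$ are taken
with respect to $H\boxtimes\cdots\boxtimes H$.

\medskip
{\bf Lemma 4} {\it If $S$ and $S'$ have dimension $<M$, then $P(S)$ is
irreducible of dimension $\dim S+pM$, and $P(S)=P(S')$ only if $S=S'$.}

\medskip
{\it Proof}. The tuples $([W],x_1,\dots,x_M)$ with $[W]\in S$ and
$x_i\in W$ form an irreducible variety of dimension $\dim S+pM$. Take a
tuple which is generic over a field of definition of $S$ and $S'$.
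Consider the members of $S\cup S'$ other than $W$. None of them contains
$W$, so each successive condition of passing through $x_i$ lowers the
dimension of this set. Hence $W$ is the only member of $S\cup S'$ through
all the $x_i$. This gives the dimension of $P(S)$. If $P(S)=P(S')$, then
its generic point $(x_1,\dots,x_M)$ comes from a member of $S'$. Thus
$[W]\in S'$ and $S\subset S'$, and we conclude by symmetry. $\Box$

\medskip
{\bf Proposition 10} {\it The components $T$ of $\Sub_{p,d}(X,x)$ satisfy
$$\sum_T\deg P(T)\leq N^{M+n+3}.$$}

{\it Proof}. Let $W$ be a generic member of $T$ and put $m=\dim T$. By
Proposition 4 (i) there are derivations $\partial_1,\dots,\partial_p$ of
$\C$ over $F_W$ with $\partial_i(z_j(x))=\delta_{ij}$ for $j\leq p$.
Evaluation at $x$ embeds $F_W(W)$ in $\C$ and carries
$\partial/\partial z_i$ to $\partial_i$. So for $f\in F(X)$, the
coefficient of $t^\alpha$ in $f|_W$ is $\partial^\alpha(f(x))/\alpha!$.

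The Taylor coefficients of $t'|_W$ of degree $\leq e$ are the coordinates
of a $K$-generic point of $V_T$. Let $\mathcal P_a\subset\C$ be the space
of values at this point of polynomials over $K$ of degree $\leq a$. Then
$\dim_K\mathcal P_a\sim\deg V_T\cdot a^m/m!$.

Since $K$ is algebraic over $F(z_1(x),\dots,z_n(x))$, the chain rule
gives $\partial_iK\subset\mathcal P_1$. Also
$\partial_ig\in\mathcal P_1$ for each Taylor coefficient $g$ of degree
$<e$. By Proposition 9, these coefficients include a transcendence basis
$\xi$ of $K(V_T)$ over $K$. A coefficient $g$ of degree $e$ satisfies an
irreducible equation $G(\xi,g)=0$ over $K$ of degree at most
$\deg V_T\leq N$. Let $Q_g=(\partial G/\partial g)(\xi,g)$, a non-zero
element of $\mathcal P_{N-1}$. Differentiating the equation gives
$Q_g\,\partial_ig\in\mathcal P_{N+1}$. Hence the product $Q$ of all the
$Q_g$ satisfies
$$Q\in\mathcal P_{MN},\qquad
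Q\,\partial_i\mathcal P_a\subset\mathcal P_{a+MN}.$$
The spaces $\mathcal F_a=Q^{-2a}\mathcal P_{2MNa}$ therefore increase
with $a$, and
$$\mathcal F_0=K,\qquad
\mathcal F_a\mathcal F_{a'}\subset\mathcal F_{a+a'},\qquad
\partial_i\mathcal F_a\subset\mathcal F_{a+1}.$$
It follows that for a section in $R_k^{\otimes M}$ defined over $K$, the
Taylor coefficients of total degree $\leq a$ of its restriction to $W^M$
at $(x,\dots,x)$ lie in $\mathcal F_a$.

Such a section vanishes on $P(T)$ if it vanishes on $W^M$. By Proposition
1 (iii), $R_k|_W$ injects into the space of jets of order $cdk$ at $x$,
and tensor powers of this map remain injective. So it suffices that the
coefficients of degree $\leq cdk$ in each of the $M$ groups of variables
vanish. Thus the Hilbert function of $P(T)$ is at most
$$\binom{cdk+p}{p}^M\dim_K\mathcal F_{Mcdk}.$$
Comparing leading terms by means of Lemma 4,
$$\deg P(T)\leq(m+pM)!\,(cd)^{pM}(2M^2cdN)^m\deg V_T
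\leq N^{M+n+2}\deg V_T.$$
The last step uses $m<M$, $m+pM\leq nM$, $nMcd\leq D$ and
$2M^2cd\leq D^2$. Now sum over $T$ and apply Proposition 9. $\Box$

\medskip
{\it Proof of Theorem 4}. By constructibility and Theorem 2, it suffices
to treat a very general point of a prime divisor $Y$ meeting the smooth
locus of $X$. Enlarge $F$ so that $Y$ is defined over it, and let $v$ be
$F$-generic in $Y$. We keep the letter $x$ for a generic point of $X$.

A component of $\Sub_{p,d}(X,v)$ whose members all lie in $Y$ is a
component of $\Sub_{p,d}(Y,v)$. There are at most $N$ of these, by
Theorem 2 for $(Y,L|_Y)$; if $p=n-1$ there is at most one.

Let $S$ be any other component, and let $B\supset S$ be a component of
$\Sub_{p,d}(X)$. The closure of the image of $U_B$ in $X$ is irreducible
and defined over $F$. It contains $v$, hence $Y$, and it is not equal to
$Y$. So $U_B$ dominates $X$. Put $m=\dim U_B-n$. Then $\dim S\geq m$,
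since $S$ is a component of the fiber of $U_B$ over $v$. Equality holds,
because the inverse image of $Y$ has dimension less than $\dim U_B$. The
components $T$ of the fiber over $x$ also have dimension $m$. They are
components of $\Sub_{p,d}(X,x)$ and lie in no other component of
$\Sub_{p,d}(X)$. In particular $m<M$.

Let $P_B\subset X\times X^M$ be the closure of the union of the
$W\times W^M$ with $[W]\in B$. This irreducible variety dominates $X$, so
it is flat over $X$ at the generic points of $X$ and of $Y$. Its fiber
over $x$ is reduced, and its components are the $P(T)$ with $T\subset B$.
So its fiber over $v$ has dimension $m+pM$ and degree
$\sum_{T\subset B}\deg P(T)$. By Lemma 4, the $P(S)$ with $S\subset B$
are distinct subvarieties of that fiber of full dimension. Each has
degree at least one. Summing over $B$ and using Proposition 10, we obtain
$$\#\Sub_{p,d}(X,v)\leq N+N^{M+n+3}\leq N^{2M}.\quad\Box$$

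\bigskip
{\bf References}

\medskip
[C] Campana, F.: Alg\'ebricit\'e et compacit\'e dans l'espace des cycles
d'un espace analytique complexe. Math. Ann. {\bf 251} (1980) 7--18

[EKL] Ein, L., K\"uchle, O., Lazarsfeld, R.: Local positivity of ample
line bundles. J. Diff. Geom. {\bf 42} (1995) 193--219

[F] Fujiki, A.: On the Douady space of a compact complex space in the
category $\mathcal C$. Nagoya Math. J. {\bf 85} (1982) 189--211

[G] Grothendieck, A.: \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
troisi\`eme partie. Publ. Math. IH\'ES {\bf 28} (1966)

[Hw] Hwang, J.-M.: A bound on the number of curves of a given degree
through a general point of a projective variety. Compositio Math.
{\bf 141} (2005) 703--712. Cited from arXiv:math/0407311

[L] Landsberg, J. M.: Lines on projective varieties. J. reine angew.
Math. {\bf 562} (2003) 1--3

[La] Lazarsfeld, R.: {\it Positivity in algebraic geometry I, II.}
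Springer Verlag, 2004

[LM] Lazarsfeld, R., Musta\c t\u a, M.: Convex bodies associated to
linear series. Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009) 783--835

[N] Nakamaye, M.: Seshadri constants at very general points. Trans. Amer.
Math. Soc. {\bf 357} (2005) 3285--3297

\end{document}
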